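# Orbital and Jahn-Teller Order in the Manganites :- Exact Sum Rules for Resonant X-ray Scattering at the Manganese $L_{II}$ and $L_{III}$ Edges.

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that orbital order and Jahn-Teller order can be separated exactly in Mn $L$ edge resonant scattering, within the crystal field multiplet model without $3d$ spin-orbit coupling. The total weight of the amplitude is known to give the orbital order parameter. We find that its first moment, taken about a fixed energy given in closed form, is the ordered Jahn-Teller splitting $\frac32\Delta_e+\Delta_t$ of the $e_g$ and $t_{2g}$ levels. This holds for all Slater integrals, core spin-orbit couplings and spin directions, and for static or dynamic distortions. Both moments follow, up to a common sign, from the intensity alone. Under stated conditions on the lifetimes, so does the whole complex amplitude. The sensitivity of the $L_{II}$ edge to orbital order is derived analytically to first order in the core-valence interaction, and the terms added by covalency are given.

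PACS numbers: 75.30.Vn, 61.10.Dp, 71.70.Ej, 78.70.Ck

## I. Introduction.

Half-doped manganites, such as La$_{0.5}$Sr$_{1.5}$MnO$_4$, develop charge, orbital and spin order on cooling. The filled $e_g$ orbitals of the Mn$^{3+}$ ions alternate in direction [1], with wavevector $(\frac14,\frac14,0)$, and a Jahn-Teller (JT) distortion of the oxygen octahedra accompanies them. To decide whether the lattice or the exchange interaction drives this order, one needs a separate measure of each component. Scattering at the Mn $K$ edge [2] responds mainly to the distortion [3].

Castleton and Altarelli [4] proposed using the $L$ edges. They scaled down the tetragonal field in a multiplet calculation, and concluded that the main $L_{III}$ peak measures JT order while the lower $L_{II}$ peak measures orbital order. This separation was approximate, and referred to one fitted parameter set. They estimated an orbital part of up to 4% in the first peak and a JT part of 8–30% in the second.

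The reflection was subsequently observed [5,6], and individual peaks have been used to follow the two order parameters with temperature [7,8]. The assignment has proved to be model dependent, however. Stojić et al. [9] found that canting the spins changes the spectrum strongly at fixed orbital order. The cluster calculation of Mirone et al. [10] gave an almost opposite dependence of the peaks on the distortion. Wu et al. [11] showed that the filled orbital need not be the one suggested by the local distortion. These analyses, reviewed in Ref. [12], all rest on simulated spectra.

Sum rules offer another route. The weight of the anisotropic amplitude gives the $3d$ quadrupole moment [13,14]. General expansions of absorption moments [15], and the effect of exchange on the isotropic branching ratio [16], are also established. We take the method from these works. To our knowledge they have not been used to isolate the JT order. A further obstacle is that they concern amplitudes, whereas diffraction records intensities.

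In section II we define the moments and state the sum rule. In section III we prove it, recover the moments from the intensity, compare with the peak assignments and include covalency. Section IV concludes. All of the results are analytic.

## II. Scattering Amplitude and Spectral Moments.

The result can be anticipated at one electron level. Let $x$ and $y$ lie along the in-plane Mn-O bonds, and consider an ion elongated along $x$ with $3d_{3x^2-r^2\uparrow}$ filled. Let $3d_{y^2-z^2}$ lie $\Delta_e$ above $3d_{3x^2-r^2}$, and $3d_{yz}$ lie $\Delta_t$ above the other $t_{2g}$ orbitals.

The amplitude is the difference between $y$ and $x$ polarization. The empty $\uparrow$ orbital gives a line of strength $+1$, raised by $\Delta_e/2$. The $\downarrow$ orbitals give two pairs of lines of strengths $\pm1$, split by $\Delta_e$ and $\Delta_t$. The total weight thus counts the orbital polarization, while the distortion adds $\frac32\Delta_e+\Delta_t$ to the first moment. Multiplet interactions mix these five lines thoroughly, but we shall find that the count survives.

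For an exact treatment we take

$$
H=H_C+\zeta\sum_{2p}\mathbf l\cdot\mathbf s+\sum_{ij\sigma}v_{ij}d^\dagger_{i\sigma}d_{j\sigma}+H_{\rm env}. \tag{1}
$$

Here $H_C$ contains the level energies and the full intra-atomic Coulomb interaction. The term $H_{\rm env}$ contains the lattice dynamics, and commutes with the $2p$ and $3d$ operators of the ion.

The crystal field is $v=v_c+v_e+v_t$. Its cubic part $v_c$ is constant and traceless, with value $\epsilon_e$ on the $e_g$ orbitals. The JT parts $v_e$ and $v_t$ are real symmetric traceless matrices within $e_g$ and $t_{2g}$. They may be any functions of the quantum lattice coordinates.

The initial ensemble is assumed to be stationary, to lie in the high spin $t_{2g}^3e_g^1$ configuration, and to carry no orbital currents:

$$
\langle d^\dagger_{i\sigma}d_{j\sigma'}\rangle=\langle d^\dagger_{j\sigma}d_{i\sigma'}\rangle . \tag{2}
$$

Any spin state combined with a time reversal invariant state of the orbital and lattice satisfies Eq. (2).

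We write the real $3d$ orbitals as $\hat{\mathbf r}\cdot T_i\hat{\mathbf r}$, where the $T_i$ are traceless symmetric $3\times3$ matrices with ${\rm Tr}\,T_iT_j=\delta_{ij}$. Their completeness gives, for any symmetric $O$,

$$
\sum_iT_iOT_i=\tfrac16O+\tfrac12{\rm Tr}\,O,\qquad \sum_iT_i^2=\tfrac53 . \tag{3}
$$

Up to a radial factor, the dipole operator is $D_\alpha=\sum(T_i)_{\alpha\beta}d^\dagger_{i\sigma}p_{\beta\sigma}$. The single ion amplitude is

$$
f_{\alpha\beta}(\omega)=\sum_{g,n}P_g\,\frac{\langle g|D_\alpha^\dagger|n\rangle\langle n|D_\beta|g\rangle}{\omega-(E_n-E_g)+i\Gamma_n}, \tag{4}
$$

where $P_g$ are the initial populations. The zeroth and first moments of its line strengths, over both edges, are

$$
M^{(0)}_{\alpha\beta}=\langle D_\alpha^\dagger D_\beta\rangle,\qquad M^{(1)}_{\alpha\beta}=\langle D_\alpha^\dagger[H,D_\beta]\rangle . \tag{5}
$$

Both are Hermitian, and we keep their real symmetric parts. A prime will denote the traceless part, and $\Lambda[X]$ the symmetric traceless part of $\sum X_{ij}T_iT_j$. Then $Q=M^{(0)\prime}$ is the quadrupole moment of the $3d$ holes [13,14]. Our sum rule is

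$$
M^{(1)\prime}=E_*\,Q+\Lambda\!\left[\tfrac32\langle v_e\rangle+\langle v_t\rangle\right], \tag{6}
$$

$$
E_*=\bar E+\epsilon_e-\tfrac47F^2_{dd}-\tfrac27F^4_{dd}+\tfrac2{35}F^2_{pd}+2G^1+\tfrac37G^3 . \tag{7}
$$

The Slater integrals are those of $2p^53d^5$. The constant $\bar E$ collects the terms depending only on shell occupations.

At the $(\frac14,\frac14,0)$ reflection the two Mn$^{3+}$ sublattices subtract. For any tensor we define $\{X\}=(X_{yy}-X_{xx})_1-(X_{yy}-X_{xx})_2$. After removal of the geometric factor [4] and of absorption, the $\sigma\to\pi$ intensity is $I=|f|^2$, with

$$
f(\omega)=\{f_{\alpha\beta}\}=\int\frac{d\mu(E)}{\omega-E+i\Gamma(E)} . \tag{8}
$$

We assume that the antisymmetric magnetic term cancels, as it does in the antiferromagnetic structure [9]. The measure $\mu$ is real, since each diagonal element of Eq. (4) has positive line strengths. Equations (5) and (6) give

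$$
\boxed{\ \int d\mu=\eta,\qquad \int(E-E_*)\,d\mu=\Delta\ } \tag{9}
$$

where $\eta=\{Q\}$ and $\Delta=\{\Lambda[\frac32\langle v_e\rangle+\langle v_t\rangle]\}$.

The orbital order parameter $\eta$ equals 1 for the $3x^2-r^2/3y^2-r^2$ pattern. The quantity $\Delta$ depends only on the mean JT field. For the tetragonal case above, the values of $(T_i^2)_{yy}-(T_i^2)_{xx}$ are $\frac12,-\frac12,\frac12,-\frac12,0$ for $y^2-z^2$, $3x^2-r^2$, $yz$, $xz$, $xy$. Hence

$$
\Delta=\tfrac32\Delta_e+\Delta_t . \tag{10}
$$

## III. Multiplet Sum Rules and Energy Dependence.

### A. Evaluation of the First Moment.

The commutator in Eq. (5) is linear in $H$, so its terms can be treated separately. The term $H_{\rm env}$ gives nothing.

**Core spin-orbit coupling.** Since the core is initially full, this contributes

$$
-\zeta\sum(T_j\,\mathbf l\,T_i)_{\beta\alpha}\cdot\mathbf s_{\sigma\sigma'}\langle d_{i\sigma'}d^\dagger_{j\sigma}\rangle . \tag{11}
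$$

The Cartesian matrices $\mathbf l$ are antisymmetric. The part of the coefficient symmetric in $\alpha,\beta$ is therefore antisymmetric in $i,j$, and the sum vanishes by Eq. (2).

**Crystal field.** The $^5D$ term of $3d^4$ is a single hole in a half-filled shell. Within it $\sum_\sigma d_{i\sigma}d^\dagger_{j\sigma}=\delta_{ij}+h_{ij}$, where $h_{ij}=|i\rangle\langle j|$ acts on the orbital of that hole. Thus $Q=\Lambda[\langle h\rangle]$, and the crystal field contributes $\sum\langle(1+h)v\rangle_{ij}T_iT_j$.

Taking the real symmetric part replaces $h$ by its symmetric part $h_s$, and $h_sv$ by $\frac12(h_sv+vh_s)$. In our ensemble $h_s$ is a $2\times2$ matrix in $e_g$ with unit trace, whose entries commute with those of $v$. The algebra of the Pauli matrices then gives

$$
\tfrac12(h_sv_e+v_eh_s)=\tfrac12v_e+\tfrac12{\rm Tr}(h_sv_e)\,1_e . \tag{12}
$$

The unit matrices in $e_g$ and $t_{2g}$ are cubic invariants, so $\Lambda$ annihilates them. The correlation between orbital and lattice, which enters only through the last term, therefore drops out. The traceless contribution is

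$$
\epsilon_eQ+\Lambda\!\left[\tfrac32\langle v_e\rangle+\langle v_t\rangle\right]. \tag{13}
$$

The trace is $\epsilon_e+E_{JT}$, where $E_{JT}=\langle{\rm Tr}\,h_sv_e\rangle$.

**Coulomb interaction.** The operator $D_\alpha^\dagger[H_C,D_\beta]$ is a spin scalar acting on the ion alone. Its mean depends only on the orbital density matrix, which is a mixture of real orbitals by Eq. (2). It suffices to take $S_z=2$, with the hole in one real orbital $T$.

The state $D_\alpha|g\rangle$ then has two parts. The $\uparrow$ part completes the half-filled shell and has norm matrix $T^2$. The $\downarrow$ part adds an electron-hole pair with $L=1$ and has norm matrix $\frac53$.

The $3d$-$3d$ interaction does not connect these parts. In the $\uparrow$ part it costs

$$
E(^6S)-E(^5D)=4F^0_{dd}-\tfrac27(F^2_{dd}+F^4_{dd}).
$$

In the $\downarrow$ part the added electron sees $4F^0_{dd}$, minus the aspherical potential of the orbital $T$. Only the quadrupole component of this potential survives $\Lambda$, and rotational covariance makes the result a multiple of $(T^2)'$.

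To fix the multiple, take the orbital $3z^2-r^2$. Its quadrupole potential is $\frac2{49}F^2_{dd}(2,1,1,-2,-2)$ on $(3z^2-r^2,yz,xz,xy,x^2-y^2)$. The corresponding values of $(T_i^2)_{zz}-(T_i^2)_{xx}$ are $\frac12(1,1,0,-1,-1)$. The weighted sum is $\frac17F^2_{dd}$, while $(T^2)_{zz}-(T^2)_{xx}=\frac12$. The $\downarrow$ part thus adds $-\frac27F^2_{dd}(T^2)'$.

Apart from terms in $\bar E$, the $2p$-$3d$ interaction is $U=U_d[Z_F]+U_x[Z_G]$, where

$$
U_d[Z]=\sum Z^{ij}_{\beta\gamma}d^\dagger_{i\sigma}d_{j\sigma}p_{\beta\sigma'}p^\dagger_{\gamma\sigma'},\qquad
U_x[Z]=\sum Z^{ij}_{\beta\gamma}d^\dagger_{i\sigma}d_{j\sigma'}p_{\beta\sigma}p^\dagger_{\gamma\sigma'} .
$$

Any rotationally invariant kernel has the form

$$
Z^{ij}_{\beta\gamma}=a\,\delta_{ij}\delta_{\beta\gamma}+b\,(T_iT_j)_{\beta\gamma}+c\,(T_jT_i)_{\beta\gamma}, \tag{14}
$$

which we abbreviate to $(a,b,c)$. On pairs with $L=1,2,3$ its eigenvalues are $\lambda=a+\frac53b+\frac16c$, $a-\frac12c$ and $a+c$.

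The term energies of $p^5d$ [17] give the direct eigenvalues $F^2_{pd}(-\frac15,\frac15,-\frac2{35})$. The exchange eigenvalues are half the singlet-triplet splittings, namely $(\frac23G^1,0,\frac9{49}G^3)$. Hence

$$
Z_F=\tfrac1{35}F^2_{pd}\,(4,-6,-6),\qquad
Z_G=\left(\tfrac3{49}G^3,\ \tfrac25G^1-\tfrac{12}{245}G^3,\ \tfrac6{49}G^3\right). \tag{15}
$$

A full spin shell gives $\sum_iZ^{ii}=s\equiv5a+\frac53(b+c)$. The four initial electrons give the core operator $O=s-a-(b+c)T^2$. The matrix elements between the two parts of $D|g\rangle$ are therefore:

| | $\uparrow\uparrow$ | $\uparrow\downarrow+\downarrow\uparrow$ | $\downarrow\downarrow$ |
|---|---|---|---|
| $U_d$ | $sT^2$ | $0$ | $\frac53\lambda+\sum_iT_iOT_i$ |
| $U_x$ | $sT^2$ | $2\lambda T^2$ | $\frac53\lambda$ |

Using Eq. (3) and averaging over the ensemble, we obtain

$$
\langle D^\dagger U_dD\rangle'=\left[5a+\tfrac32(b+c)\right]Q,\qquad
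\langle D^\dagger U_xD\rangle'=(7a+5b+2c)\,Q . \tag{16}
$$

The traces are $5s+5\lambda$ and $s+7\lambda$ respectively. For the kernels (15), the coefficients in Eq. (16) are $\frac2{35}F^2_{pd}$ and $2G^1+\frac37G^3$. Adding the $3d$-$3d$ terms and Eq. (13) proves Eqs. (6) and (7).

The traces give the centre of gravity $E_{XAS}$ of the isotropic Mn$^{3+}$ absorption. Since ${\rm Tr}\,M^{(0)}=6$,

$$
6(E_{XAS}-\bar E)=\epsilon_e+E_{JT}-\tfrac27(F^2_{dd}+F^4_{dd})-F^2_{pd}+\tfrac{16}3G^1+\tfrac37G^3 . \tag{17}
$$

### B. Recovery from the Scattered Intensity.

Equation (9) refers to the amplitude. Causality alone does not fix its phase, because zeros can be reflected across the real axis without changing the modulus [18]. The two moments escape this ambiguity.

Suppose that $\Gamma(E)$ lies between positive bounds, and that $\mu$ has a finite third absolute moment. Put $\xi=\omega-E_*$ and $q=E-E_*-i\Gamma(E)$. In the identity

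$$
\frac1{\xi-q}=\frac1\xi+\frac q{\xi^2}+\frac{q^2}{\xi^2(\xi-q)},
$$

the last term is bounded by $|q|^2(1+|q|/\Gamma)/|\xi|^3$. Thus $f=\eta/\xi+(\Delta-i\gamma)/\xi^2+O(\xi^{-3})$, where $\gamma=\int\Gamma\,d\mu$ is real. It follows that

$$
I(\omega)=\frac{\eta^2}{\xi^2}+\frac{2\eta\Delta}{\xi^3}+O(\xi^{-4}). \tag{18}
$$

The lifetimes have dropped out. The wings fall as an inverse square if and only if $\eta\neq0$, and a distortion without orbital order gives only an inverse fourth power. For $\eta\ne0$,

$$
I^{-1/2}=\frac{|\omega-E_c|}{|\eta|}+O(\xi^{-1}),\qquad E_c=E_*+\frac\Delta\eta . \tag{19}
$$

This has the form of a Curie-Weiss plot. The slope measures the orbital order, and the intercept measures the distortion per unit orbital order. The intercept requires no absolute intensity scale.

Finite detunings are sufficient when the spectrum is bounded, as it is for static distortions. Choose $E_0$ and $R$ such that $|E-E_0-i\Gamma(E)|\le R$ for all lines. Let $N=\int|d\mu|$, which is at most $2(\frac{10}3+1)$ by positivity of the diagonal strengths. Measure $I_k^\pm=I(E_0\pm\xi_k)$ at $n$ distinct detunings $\xi_k>R$, and define

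$$
L_k=\prod_{l\ne k}\frac{\xi_k^2}{\xi_k^2-\xi_l^2},\qquad
\rho_k=\frac{R^2}{\xi_k^2-R^2},\qquad
\varepsilon=\Big(2n+1+2\sum_k\rho_k\Big)\prod_k\rho_k .
$$

Then

$$
\Big|\tfrac12\sum_kL_k\xi_k^2(I_k^++I_k^-)-\eta^2\Big|\le N^2\varepsilon, \tag{20}
$$

$$
\Big|\tfrac14\sum_kL_k\xi_k^3(I_k^+-I_k^-)-\eta^2(E_c-E_0)\Big|\le N^2R\,\varepsilon . \tag{21}
$$

To see this, expand $\xi^2I(E_0+\xi)=\sum_my_m\xi^{-m}$. By Eq. (8), $|y_m|\le(m+1)N^2R^m$, with $y_0=\eta^2$ and $y_1=2\eta^2(E_c-E_0)$.

The $L_k$ are the Lagrange weights for extrapolating from the points $s_k=\xi_k^{-2}$ to zero. They are exact for powers $s^m$ with $m<n$. For $m\ge n$ the error has modulus $s_1\cdots s_nS_{m-n}$, where $S_j$ is the complete symmetric polynomial of degree $j$ in the $s_k$. Now

$$
\sum_jR^{2j}S_j=\prod_k(1+\rho_k),\qquad \sum_jjR^{2j}S_j=\Big(\sum_k\rho_k\Big)\prod_k(1+\rho_k).
$$

Summing the errors of the even and odd terms gives Eqs. (20) and (21). They fall exponentially with $n$ if the $\xi_k$ stay above a fixed value exceeding $\sqrt2R$. The weights $L_k$ also amplify noise, which will limit the useful $n$.

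One can go further, because $\mu$ is real. For bounded spectra and known widths, *the intensity on any energy interval determines $f$ up to an overall sign*, in either of two cases:

1. All lines have the same width.
2. Each edge has its own width, and at least one edge contains infinitely many energies, for example a band.

Let $f$ and $\tilde f$ be amplitudes of the form (8) with equal intensity on the interval. By analyticity their intensities agree on the whole real axis. Put $u=f-\tilde f$ and $w=f+\tilde f$, so that ${\rm Re}(uw^*)=0$ there. Suppose that neither vanishes identically.

In case 1, the measures of $u$ and $w$ have lowest non-zero moments $m_u$ and $m_w$, of orders $k$ and $l$. These are real. Hence ${\rm Re}(uw^*)\sim m_um_w\,\omega^{-k-l-2}$ at large $\omega$, which is a contradiction.

In case 2, the ratio $r=u/w$ is meromorphic near the closed upper half plane, including infinity. It is imaginary on the real axis, so by Schwarz reflection it is rational.

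Let $\Gamma$ be the width of the edge with infinite support. Exchanging $u$ and $w$ if necessary, we may suppose that the measure of $w$ has infinite support at that edge. Comparing the discontinuities of $u=rw$ gives $d\mu_u=r(E-i\Gamma)\,d\mu_w$, away from the poles of $r$. Both measures are real, so the rational function ${\rm Im}\,r(E-i\Gamma)$ has infinitely many zeros and vanishes identically.

Thus $r$ is imaginary on one line and real on a parallel line. Reflection in both gives $r(\omega-2i\Gamma)=-r(\omega)$. The only rational function with this property is zero, which is again a contradiction.

This is related to the uniqueness theorem for Hardy functions whose modulus is known on two parallel lines [19]. Here only one line is measured. In case 1 reality supplies its mirror image, but the poles lie between the two, so that theorem does not apply. Our statement concerns exact data, and we claim no stability for an inversion using the peak region alone.

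### C. Separating Orbital from Jahn-Teller Order.

The energy $E_*$ contains neither the JT field, the orbital state nor the spin state. For two temperatures, at fixed edge position and cubic field, Eq. (19) gives

$$
E_c(T_1)-E_c(T_2)=\frac{\Delta(T_1)}{\eta(T_1)}-\frac{\Delta(T_2)}{\eta(T_2)} . \tag{22}
$$

No multiplet parameter appears. If the distortion is simply proportional to the orbital order, $E_c$ does not move. An additional distortion setting in at the Néel temperature, as proposed in Ref. [7], must move it. A rearrangement of the spins alone cannot do so, however much it alters the peaks [9].

For comparison, Ref. [4] used the tetragonal parameters $D_s=0.28$ eV and $D_t=0.25$ eV, scaled by a factor $\delta$. Since $\Delta_e=4D_s+5D_t$ and $\Delta_t=3D_s-5D_t$, our model gives $\eta=1$ and $\Delta=3.145\,\delta$ eV along that whole family. The first quantity has no JT admixture, and the second has no orbital admixture.

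An absolute value of $\Delta/\eta$ requires $E_*$. From Eqs. (7) and (17),

$$
E_*=E_{XAS}+\tfrac56\epsilon_e-\tfrac16E_{JT}+C, \tag{23}
$$

$$
C=-\tfrac{11}{21}F^2_{dd}-\tfrac5{21}F^4_{dd}+\tfrac{47}{210}F^2_{pd}+\tfrac{10}9G^1+\tfrac5{14}G^3 . \tag{24}
$$

For a fully ordered, static tetragonal site, $E_{JT}=\Delta_e/2$. The Hartree-Fock integrals, in the order of Eq. (24), are 12.210, 7.649, 6.988, 5.179 and 2.945 eV [9]. They give $C=-8.22+8.37=0.15$ eV.

This near cancellation survives any common rescaling of the integrals. It is sensitive to unequal rescaling, and the integrals of Ref. [10] give 0.66 eV. Absolute values carry that uncertainty, while Eq. (22) does not.

We can also see why the $L_{II}$ edge favours orbital order. Take a static distortion and an ensemble with isotropic spins. Write the core hole spin-orbit term as $\zeta\Sigma$, with $\Sigma=1$ at $L_{II}$ and $-\frac12$ at $L_{III}$. The edge projectors are $P_{II}=(1+2\Sigma)/3$ and $P_{III}=(2-2\Sigma)/3$.

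Only $U$ connects the edges. To first order it changes $P_{II}$ by

$$
\frac2{3\zeta}(P_{II}UP_{III}+P_{III}UP_{II})=\frac4{27\zeta}\,(2U+\Sigma U+U\Sigma-4\Sigma U\Sigma). \tag{25}
$$

The spin average removes the terms linear in $\Sigma$. It replaces $\Sigma U\Sigma$ by $\frac13\Phi(U)$, where $\Phi(U)=\sum_{kl}l_ks_lUl_ks_l$ acts on the core indices.

For matrices $X$ in the core orbital and spin spaces respectively,

$$
\sum_kl_kXl_k={\rm Tr}X-X^{\sf T},\qquad \sum_ls_lXs_l=\tfrac12{\rm Tr}X-\tfrac14X .
$$

The first map sends $Z=(a,b,c)$ to $\tilde Z=(2a+b+c,-c,-b)$. Therefore

$$
\Phi(U_d[Z])=\tfrac34U_d[\tilde Z],\qquad \Phi(U_x[Z])=\tfrac12U_d[\tilde Z]-\tfrac14U_x[\tilde Z].
$$

By Eq. (16), the coefficient of $Q$ in $2U-\frac43\Phi(U)$ is $-\frac12(b+c)$ for the direct term and $12a+\frac{28}3b+\frac73c$ for the exchange term. Inserting Eq. (15) gives

$$
\int_{L_{II}}d\mu=\eta\left[\frac13+\frac4{27\zeta}\left(\frac{56}{15}G^1+\frac{138}{245}G^3+\frac6{35}F^2_{pd}\right)\right]+O(\zeta^{-2}). \tag{26}
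$$

To this order the JT field adds no net weight to either edge, and only redistributes weight within each. With $\zeta=6.85$ eV and the 65% scaling of Ref. [4], the bracket is about 0.65. Core-valence exchange thus roughly reverses the statistical sharing of the orbital weight between the edges.

This accounts for the trend found in Ref. [4], and shows that it is not a selection rule. The correction is large, so 0.65 is only a first order estimate. Equations (9) and (18) involve no such expansion.

### D. Covalency and Other Materials.

Cluster models [10,11] add hopping terms $\sum t_{lj}c^\dagger_{l\sigma}d_{j\sigma}+{\rm h.c.}$ to ligand orbitals $l$. We retain Eq. (2) but allow any $3d$ configuration. The weight $Q$ is still exactly the quadrupole moment of the $3d$ holes, and $\eta$ is still given by the wings of the intensity.

Let $n_{ij}=\sum_\sigma d_{i\sigma}d^\dagger_{j\sigma}$. The commutator of the hopping with $D_\beta$ replaces $d_j^\dagger$ by $\sum_lt_{lj}c_l^\dagger$. Equation (6) therefore becomes

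$$
M^{(1)\prime}=(E_*-\epsilon_e)\,Q+\Lambda\big[{\rm Re}\langle nv\rangle-K\big]+\langle\mathcal R\rangle, \tag{27}
$$

where $K_{ij}={\rm Re}\sum_{l\sigma}t_{lj}\langle c^\dagger_{l\sigma}d_{i\sigma}\rangle$ measures the bond energy of each orbital. The anisotropy of the bonding thus joins that of the crystal field.

The remainder $\mathcal R$ is the Hermitian, symmetric traceless part of $D^\dagger[H_C,D]-(E_*-\epsilon_e)D^\dagger D$. It is a fixed on-site rank two tensor, containing neither the lattice coordinates nor the hopping. It conserves the $3d$ electron number and spin.

By Eq. (16), the accompanying $3d$-$3d$ result and the Wigner-Eckart theorem, $\mathcal R$ vanishes on the $3d^4$ quintet. It also vanishes on the $3d^5$ sextet, which has $L=0$. Each component therefore obeys $|\langle\mathcal R\rangle|\le P\|\mathcal R\|$, where $P$ is the probability of all other configurations. We have not evaluated this term for a particular cluster, and it need not be negligible when minority spin covalency is strong.

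Equation (6) is a tensor identity. It applies equally to orthorhombic distortions, and to the rotated octahedra of materials such as La$_{0.5}$Ca$_{0.5}$MnO$_3$. In LaMnO$_3$ the orbital reflection is out of reach at these edges [4]. The uniform part of Eq. (6) can still be tested there by linear dichroism, which gives the signed spectrum directly.

Three further effects lie outside the model. Spin-orbit coupling in the $3d$ shell violates Eq. (2), and so restores the term (11). Transitions to the continuum contribute to the far wings. Minority magnetic domains can scatter at the orbital wavevector [20], and their signal must be removed.

## IV. Conclusion.

Within the multiplet model (1), orbital order and JT order are the zeroth and first moments of the $L$ edge amplitude about the fixed energy $E_*$. This replaces an approximate assignment of peaks by an identity, valid for every strength of the Coulomb interaction, every spin direction and any lattice dynamics. Both moments are contained in the intensity, and changes in their ratio can be obtained without knowing any Slater integral or lifetime. With covalency the orbital measure remains exact, and the first moment acquires the explicit terms of Eq. (27). The most direct experimental test would be to follow the wings of the orbital reflection through the Néel temperature.
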